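\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{{\mathbb F}}
\newcommand{\wt}{\mathrm{wt}}

\title{A short proof of a Griesmer type bound for additive codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Griesmer type bound of Ball, Lavrauw and Popatia for additive codes, integral or fractional, including the optimal choice of its parameter. The bound comes from adding up the weights in one subgroup of the code, and the optimal parameter from one subtraction. No generator matrices or projective geometry are needed. We also deduce their second bound from the same weight sums, without assuming the Griesmer bound.
\end{abstract}

\section{Introduction}

An \emph{additive $[n,r/h,d]_q^h$ code} is an $r$-dimensional $\F_q$-subspace $C$ of $\F_{q^h}^n$, where $r\geqslant 1$, whose non-zero words have minimum weight $d$. The \emph{weight} $\wt(u)$ of a word $u$ is the number of its non-zero coordinates. Throughout, we write
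$$
r=(k-1)h+r_0,\qquad 1\leqslant r_0\leqslant h,
$$
so that $k=\lceil r/h\rceil$. Since $q^r\leqslant q^{hn}$, we have $k\leqslant n$.

When $h=1$ the code is linear and satisfies the Griesmer bound \cite{Griesmer,SS},
$$
n\geqslant \sum_{j=0}^{k-1}\left\lceil \frac{d}{q^j}\right\rceil .
$$
Ball, Lavrauw and Popatia \cite{BLP} found two substitutes which are valid for every $h$. Their main result, \cite[Theorem 9]{BLP}, is Theorem~\ref{main} below. They use it to bound the length of additive MDS codes, and Ball and Popatia \cite{BP} use it to show that a family of additive codes is optimal. The second bound, \cite[Theorem 12]{BLP}, was shown by Kurz \cite{Kurz} to be attained for all sufficiently large $d$.

The proof of Theorem~\ref{main} in \cite{BLP} converts the code into a multiset of projective subspaces and counts their incidences with hyperplanes. Our purpose is to give a simpler proof. The only fact it uses is that a homomorphism into a group of order $N$ has a kernel of index at most $N$.

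The underlying ideas are classical. Adding up weights is the argument of Plotkin \cite{Plotkin}, and it is standard to combine this with shortening, which is also the first step in \cite{BLP}. Guerrini, Meneghetti and Sala \cite{GMS} use the two tools to obtain Griesmer type bounds for systematic codes. Alderson \cite[Theorem 2.3]{Alderson} uses them to prove the case $m=2$, $r_0=h$ of Theorem~\ref{main} over any alphabet. Alfarano and Le Meur \cite[Section 3]{AL} compute the total weight of an additive code from its projective system and deduce Plotkin type bounds. What we add is the observation that all of Theorem~\ref{main} can be read off from the one expression (\ref{b}), which the weight count produces directly.

Section~\ref{first} contains the complete proof. Section~\ref{second}, which is not needed for it, treats the second bound, and Section~\ref{compare} compares the proofs.

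\section{The bound for additive codes}\label{first}

For $2\leqslant m\leqslant k$, put
$$
f(q,m)=\frac{q^{(m-2)h+r_0}(q^h-1)}{q^{(m-2)h+r_0}-1}.
$$

\begin{theorem}[Ball, Lavrauw and Popatia]\label{main}
Every additive $[n,r/h,d]_q^h$ code $C$ satisfies
$$
n\geqslant k+d-m+\left\lceil\frac{d}{f(q,m)}\right\rceil
$$
for each $m\in\{2,\ldots,k\}$. The right-hand side takes its largest value at the first such $m$ with $d\leqslant q^{(m-1)h+r_0}$, or at $m=k$ if there is none.
\end{theorem}

Thus the best $m$ is the one with $q^{(m-2)h+r_0}<d\leqslant q^{(m-1)h+r_0}$, and is $k$ if $d>q^r$, as stated in \cite{BLP}. In the remaining range $d\leqslant q^{r_0}$ it is $2$.

\begin{proof}
Put $s=k-m$, so that $r-sh=(m-1)h+r_0$. By the definition of $f$, the right-hand side is $\lceil b(m)\rceil$, where
\begin{equation}\label{b}
b(m)=s+d\left(1+\frac{1}{f(q,m)}\right)=s+d\,\frac{1-q^{sh-r}}{1-q^{-h}}.
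\end{equation}

The codewords which vanish in the first $s$ coordinates form a subgroup $D$ of index at most $q^{sh}$ in $C$, so $|D|\geqslant q^{r-sh}$. Likewise, each of the other $n-s$ coordinates vanishes on a subgroup of index at most $q^h$ in $D$. Hence
\begin{equation}\label{count}
d\,(|D|-1)\leqslant\sum_{u\in D}\wt(u)\leqslant (n-s)(1-q^{-h})|D|.
\end{equation}
Dividing by $|D|$ gives $d(1-q^{sh-r})\leqslant(n-s)(1-q^{-h})$. This says that $n\geqslant b(m)$, and so $n\geqslant\lceil b(m)\rceil$.

Replacing $m$ by $m+1$ replaces $s$ by $s-1$ in (\ref{b}), so
$$
b(m+1)-b(m)=dq^{sh-r}-1=\frac{d}{q^{(m-1)h+r_0}}-1.
$$
Therefore $b$ increases up to the first $m$ with $d\leqslant q^{(m-1)h+r_0}$, and never increases after that. Rounding up preserves the position of a maximum.
\end{proof}

\begin{remark}\label{any}
{\rm The proof uses only the group structure, and Plotkin's count of pairs removes even that. Let $C$ be any code with $q^r$ words and minimum distance $d$ over an alphabet of size $q^h$. By the pigeonhole principle, there is a set $D$ of at least $q^{r-sh}$ codewords which agree in the first $s$ coordinates. By the Cauchy--Schwarz inequality, at least $q^{-h}|D|^2$ ordered pairs of words of $D$ agree in any given further coordinate. Adding up the distances over all ordered pairs gives
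$$
d\,|D|(|D|-1)\leqslant(n-s)(1-q^{-h})|D|^2,
$$
which can replace (\ref{count}). Thus Theorem~\ref{main} holds without additivity.}
\end{remark}

\section{The second bound for additive codes}\label{second}

The second bound is proved in \cite{BLP} by constructing a longer linear code over $\F_q$ and applying the Griesmer bound to it. It can also be obtained directly, by adding up weights along a chain of subspaces of $D$. The averaging step below is the one used for generalised Hamming weights by Helleseth, Kl{\o}ve and Ytrehus \cite{HKY}; see also Deng \cite{Deng}.

The case $s=0$ of the next theorem is \cite[Theorem 12]{BLP}, which for $r<h$ says only that $n\geqslant d$. The other cases amount to applying that result to a shortened code.

\begin{theorem}\label{both}
For each integer $s\geqslant 0$ with $(s+1)h\leqslant r$, every additive $[n,r/h,d]_q^h$ code $C$ satisfies
$$
n\geqslant s+d+\frac{q-1}{q^h-1}\sum_{j=1}^{r-(s+1)h}\left\lceil\frac{d}{q^j}\right\rceil .
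$$
\end{theorem}

\begin{proof}
Again let $D$ consist of the codewords which vanish in the first $s$ coordinates. It is an $\F_q$-subspace of dimension at least $r-sh$. For a subspace $U$ of $D$, put
$$
W(U)=\sum_{u\in U}\wt(u),\qquad L(U)=\frac{q^h\,W(U)}{(q-1)|U|}.
$$
If the $i$-th coordinate takes $q^{e_i}$ values on $U$, then $0\leqslant e_i\leqslant h$ and this coordinate vanishes on exactly $q^{-e_i}|U|$ words of $U$. Hence
$$
L(U)=\sum_{i=s+1}^n\frac{q^h-q^{h-e_i}}{q-1}
$$
is an integer, and is at most $(n-s)(q^h-1)/(q-1)$.

Suppose that $U$ has dimension $t\geqslant1$. A random subspace of $U$ of dimension $t-1$ contains a given non-zero word of $U$ with probability $(q^{t-1}-1)/(q^t-1)$. So one such subspace $H$ has $W(H)\leqslant W(U)(q^{t-1}-1)/(q^t-1)$, and then
$$
L(U)-L(H)=\frac{q^{h-t}}{q-1}\bigl(W(U)-qW(H)\bigr)\geqslant q^{h-t}\,\frac{W(U)}{q^t-1}\geqslant dq^{h-t}.
$$
The left-hand side is an integer, so it is at least $\lceil dq^{h-t}\rceil$. Descending in this way from $D$ to $\{0\}$ gives
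$$
(n-s)\frac{q^h-1}{q-1}\geqslant L(D)\geqslant\sum_{t=1}^{r-sh}\lceil dq^{h-t}\rceil
=d\,\frac{q^h-1}{q-1}+\sum_{j=1}^{r-(s+1)h}\left\lceil\frac{d}{q^j}\right\rceil. \qedhere
$$
\end{proof}

Taking $s=k-m$ and dropping the ceilings in Theorem~\ref{both} gives $n\geqslant b(m)$ once more. So Theorem~\ref{both} contains both bounds of \cite{BLP}, and it can exceed both. For an $[n,4,17]_2^2$ code each of them gives $n\geqslant24$, whereas $s=1$ gives $n\geqslant25$.

\section{Comparing the proofs of Theorem~\ref{main}}\label{compare}

The proof in \cite{BLP} is the only earlier proof of the full statement known to us. It has the following steps.
\begin{enumerate}
\item A generator matrix is expanded over $\F_q$, and its blocks of columns are identified with projective subspaces.
\item The matrix is put in echelon form, and a submatrix generating a shorter code is extracted.
\item The hyperplanes, and those through each subspace, are enumerated, and the incidences are counted in two ways.
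\item The difference of consecutive rounded bounds is estimated from above and from below, and the two sides of the optimal $m$ are treated separately.
\end{enumerate}
In Section~\ref{first} the first step disappears and the second is replaced by taking a kernel. The third becomes (\ref{count}), which is the same double count carried out on the codewords themselves, with no subspaces to enumerate. The estimates in the fourth step are replaced by one exact identity, because we round only at the end. No earlier bound, not even Plotkin's, is quoted in the proof.

\section{Conclusion}

We have proved Theorem~\ref{main} from one weight count and one subtraction. The proof identifies it as the Plotkin bound for a shortened code, which explains why it is insensitive to whether $r/h$ is an integer and why it holds for arbitrary codes. Linearity over $\F_q$ enters only in Theorem~\ref{both}, where it allows each term of the sum to be rounded up separately.

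\end{document}
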